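# The converse of the Floquet Baxterisation for qubit circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

The Floquet Baxterisation turns a solution of the Yang–Baxter equation into a quantum circuit with local conserved charges. We prove the converse for homogeneous brick-wall circuits of qubits, for every gate that is not dual-unitary and cannot be built from two CNOT gates. Such a gate is described by three real $3\times3$ matrices. If they commute, the circuit comes from a twisted eight-vertex R matrix, and its transfer matrix generates all local charges beyond the one-site ones. If they do not commute, every charge of range up to nearly half the system size is a sum of one-site operators. The result holds at every Trotter step and every anisotropy in this class, including roots of unity.

## 1 Introduction

Since Baxter's solution of the eight-vertex model [1], the Yang–Baxter equation has been the main source of interacting systems with extensively many local conservation laws. This is also true in discrete time, where it produces integrable quantum circuits [2–4]. Miao, Gritsev and Kurlov gave the general form of this construction, the Floquet Baxterisation [5]. They pointed out that a systematic condition for a circuit to be integrable was lacking.

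A construction alone cannot supply such a condition, because it says nothing about the circuits it does not produce. Even for qubits the list has kept growing. Žnidarič, Duh and Zadnik found that every magnetisation-conserving gate is integrable, and conjectured that this is the largest integrable family of homogeneous qubit circuits [6]. To close the list one must exclude charges of every range for all other gates, however finely tuned.

**Summary of the main results.** We do this for all two-qubit gates outside two explicit lower-dimensional classes. Theorem 1 shows that a single local charge that is not a sum of one-site operators forces the gate to come from the eight-vertex model. It gives a criterion that can be read off the gate, and it determines all longer charges of the integrable circuits. The two classes that we do not treat are the dual-unitary gates and the gates that need at most two CNOTs.

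We describe the integrable circuits in Sec. 2 and earlier work in Sec. 3. The theorem is stated and proved in Sec. 4, and examples follow in Sec. 5. The calculations with elliptic functions are in Appendix A.

## 2 The Yang–Baxter integrability of qubit circuits

### 2.1 Normal form of the gate

We consider a ring of $L$ qubits, with $L$ even, and the Floquet evolution operator
$$\mathbf U_{\rm F}=\prod_{m}\mathbf V_{2m,2m+1}\prod_m\mathbf V_{2m-1,2m}.$$
By the Cartan decomposition [7], $\mathbf V=(g_1\otimes g_2)\mathbf V_0(g_3\otimes g_4)$ up to a phase, with $\mathbf V_0$ as below. Conjugating $\mathbf U_{\rm F}$ by one-site unitaries gives the normal form
$$\mathbf V=\mathbf V_0\,(w\otimes u),\qquad \mathbf V_0=\exp\Big({\rm i}\sum_{\alpha=1}^3J_\alpha\,\sigma^\alpha\otimes\sigma^\alpha\Big),\tag{2.1}$$
with $w=g_3g_2$ and $u=g_4g_1$ in $SU(2)$. The $J_\alpha$ can be chosen of the same sign, with $\pi/4\ge|J_1|\ge|J_2|\ge|J_3|$. Throughout the paper we assume
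$$J_3\neq0,\qquad |J_2|<\pi/4 .\tag{2.2}$$
The first condition says that $\mathbf V$ needs three CNOT gates [8]. The second says that it is not dual-unitary [9].

Put $s_\alpha=\sin2J_\alpha$, $c_\alpha=\cos 2J_\alpha$, $\mathsf s={\rm diag}(s_1,s_2,s_3)$ and $h=\sum_\alpha s_\alpha\sigma^\alpha\otimes\sigma^\alpha$. We write $\hat g\in SO(3)$ for the rotation defined by $g\in SU(2)$. We shall use
$$\mathbf V_0(\sigma^1\otimes1)\mathbf V_0^{-1}=c_2c_3\,\sigma^1\otimes1+s_2s_3\,1\otimes\sigma^1+s_2c_3\,\sigma^3\otimes\sigma^2-c_2s_3\,\sigma^2\otimes\sigma^3\tag{2.3}$$
and its cyclic and mirror images.

### 2.2 The twisted eight-vertex circuits

Baxter's R matrix, or its trigonometric or rational limit, is a solution $\check{\mathbf R}^0(\lambda)$ of the Yang–Baxter equation with the following properties [1]. We have $\check{\mathbf R}^0(0)=1$ and $\check{\mathbf R}^0(\lambda_0)\propto\mathbf V_0$ for some $\lambda_0$. The derivative at $0$ is a nonzero multiple of $h$ plus a constant. Finally, $\check{\mathbf R}^0(\lambda)$ commutes with $g\otimes g$ whenever $\hat g$ commutes with $\mathsf s$.

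Suppose that $\mathsf s,\hat u,\hat w$ commute pairwise. For $g,g'\in\{u^{-1},w\}$ define the twist, in the sense of Reshetikhin [10],
$$\check{\mathbf R}(\lambda,g;\lambda',g')=(1\otimes g')\,\check{\mathbf R}^0(\lambda-\lambda')\,(1\otimes g^{-1}).\tag{2.4}$$
On three lines with labels $g_1,g_2,g_3$, the change of basis $1\otimes g_1\otimes g_1g_2$ reduces its Yang–Baxter equation to that of $\check{\mathbf R}^0$. If $uw=-wu$, this leaves the product of the three commutation signs, which is $+1$ because two labels coincide.

The gate $\check{\mathbf R}(\lambda_0,u^{-1};0,w)$ has the normal form (2.1). By the Floquet Baxterisation [5, Theorem 1], whose proof uses only the Yang–Baxter equation, $\mathbf U_{\rm F}$ commutes with the staggered transfer matrix of (2.4).

The logarithmic derivatives of this transfer matrix at its two regular points are local charges $Q_j^\pm$, $j\geq1$ [4]. The density of $Q_1^+$ is $\mathbf V_{12}^{-1}\tilde h_{23}\mathbf V_{12}$ plus a term on sites $1,2$, where $\tilde h$ is proportional to $h$ with its qubits rotated. By Lüscher's argument [11], $Q_j^+$ is a sum of terms on intervals of $2j+1$ sites starting at an odd site. The part that reaches both ends is a nonzero multiple of the corresponding part of the nested commutator of $j$ consecutive densities.

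This part does not vanish. By (2.3), tracing out the even sites turns each density into $\sum M_{\alpha\beta}\sigma_1^\alpha\sigma_3^\beta$ with $M$ invertible, and nested commutators of such terms are nonzero. The charges $Q_j^-$ are the mirror images of the $Q_j^+$.

## 3 Overview of results on local charges

**Hamiltonians.** Shiraishi proved that the XYZ chain in a field has no nontrivial local charges [12]. His method led to a classification of symmetric spin-1/2 chains [13] and to Hokkyo's general test [14]. More recently, the Reshetikhin condition was shown to imply the Yang–Baxter equation [15].

From [12–14] we take the idea of studying the longest Pauli strings of a charge, and the nested commutator of Sec. 4.4. In continuous time the leading equation involves only the two ends of a string, and can be solved recursively. In a circuit the whole string evolves at leading order, so that recursion is not available.

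**Circuits.** The local charges of dual-unitary circuits are known to be generated by solitons [16]. Qubit circuits with a one-site charge are analysed in [17]. For magnetisation-conserving gates, charges of short range were counted numerically in [6]. We know of no earlier result that decides the existence of charges of arbitrary range for the gates (2.2).

**Tools.** We use the vacuum curves of Krichever [18, 19], which extend Baxter's pair propagation through a vertex. We also use the reflection functors of Bernstein, Gelfand and Ponomarev [20], and the iteration of inversion and crossing studied by Bellon, Maillard and Viallet [21]. The determinant inequality of Lemma 3 and the recurrence argument of Lemma 4 appear to be new.

## 4 The converse of the Floquet Baxterisation

An operator has *range* at most $r$ if it is a sum of operators that each act on $r$ consecutive sites. We call $Q$ *persistent* if $\mathbf U_{\rm F}^tQ\mathbf U_{\rm F}^{-t}$ has range at most $L/2-2$ for all $t\in\mathbb Z$. This includes all charges of that range, translation invariant or not, and those conserved only up to a phase or by a power of $\mathbf U_{\rm F}$.

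**Theorem 1.** *Let the gate (2.1) satisfy (2.2).*

*(i) If $\mathsf s,\hat u,\hat w$ commute pairwise, the circuit is the Floquet Baxterisation of (2.4). Every operator of range at most $L/2-2$ that commutes with $\mathbf U_{\rm F}$ is a linear combination of the $Q_j^\pm$ and a conserved sum of one-site operators.*

*(ii) Otherwise every persistent operator is a sum of one-site operators. If the $J_\alpha$ are distinct, it is a multiple of the identity.*

The longest strings of a persistent operator give an intertwiner between two products of Lax operators (Sec. 4.1). We show that this intertwiner is invertible and unique (Sec. 4.2). Invertibility determines $u$ (Sec. 4.3), and uniqueness determines $w$ (Sec. 4.4).

### 4.1 The exchange relation

Let $\mathbf P$ be the permutation operator, and put
$$\mathbf R=e^{-{\rm i}\pi/4}\,\mathbf P\mathbf V_0,\qquad \mathbf L=\mathbf R\,(w\otimes u).$$
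The circuit is a vertex model in which right-moving qubits $W_j$ cross left-moving qubits $a_i$, with $\mathbf L$ acting at each crossing. For a single left-mover $a$, write $\mathbf L_j$ for $\mathbf L$ on $W_j\otimes a$.

Let $q,q'$ act on $W_1\otimes\dots\otimes W_k$ and have zero partial trace over $W_1$ and over $W_k$. The *exchange relation* for $(q,q')$ is
$$\mathbf L_2\cdots\mathbf L_k\;q\;(\mathbf L_2\cdots\mathbf L_k)^{-1}\equiv\mathbf L_1^{-1}q'\,\mathbf L_1,\tag{4.1}$$
where $\equiv$ ignores terms that act as the identity on $W_1$ or on $W_k$.

Follow a persistent operator through all layers, and expand it in Pauli strings before and after each layer. A layer preserves the set of its gates on which a string acts nontrivially. Each layer is adjacent to an integer time, so this set lies in an arc of at most $L/2$ sites, and the shortest such arc is unique. The largest number of gates in these shortest arcs is the *width* of $Q$. Operators of width at most one are sums of one-site operators.

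**Lemma 1.** *Let $Q$ be persistent of width $k\ge2$. Its strings that span $k$ gates are determined by components that travel along right-moving and left-moving light rays. Each right-moving ray corresponds, linearly and injectively, to a sequence $(q_t)_{t\in\mathbb Z}$ such that $(q_t,q_{t+1})$ satisfies (4.1). Either all $q_t$ vanish or none does. The same holds for left-moving rays after reflecting the chain.*

*Proof.* Let $\mathfrak s$ be the space of traceless $2\times2$ matrices. For $x\in\mathfrak s$ acting on $W$, let $\Phi_\pm(x)$ be $\mathbf L^{\pm1}x\mathbf L^{\mp1}$ with the part acting trivially on $W$ deleted. Put $\mathfrak l=\mathfrak s\otimes1$, $\mathfrak r=1\otimes\mathfrak s$, $\mathfrak l'=\mathbf V^{-1}\mathfrak l\mathbf V$ and $\mathfrak r'=\mathbf V^{-1}\mathfrak r\mathbf V$. By (2.2) and (2.3), the maps $\Phi_\pm$ are injective and $\mathfrak l\cap\mathfrak l'=\mathfrak r\cap\mathfrak r'=0$.

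Fix $k$ consecutive gates of a layer, on sites $1,\dots,2k$. Let $O$ be the incoming part that spans exactly these gates, and $O'$ its image. A string reaching both $1$ and $2k$ would span $k+1$ gates of a neighbouring layer, so neither $O$ nor $O'$ contains one. Displaying only the first and last gate, and writing $*$ for an unrestricted factor, we get
$$O\in(\mathfrak r\otimes *+*\otimes\mathfrak l)\cap(\mathfrak r'\otimes *+*\otimes\mathfrak l')=(\mathfrak r'\otimes\mathfrak l)\oplus(\mathfrak r\otimes\mathfrak l').$$

Write the first component as $\mathbf V_{12}^{-1}(1\otimes\omega\otimes1)\mathbf V_{12}$. The strings of $O$ that reach site $1$ sum to $\Phi_-\omega$, with $\Phi_-$ applied to the first qubit of $\omega$. The strings of $O'$ that reach site $2k$ sum to $\Phi_+\omega$, with $\Phi_+$ applied to the last qubit, conjugated by the interior gates. The second component contributes to neither sum.

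The second sum plays the role of the first in the next layer. We thus obtain a right-moving sequence $X_t$ of operators on $2k-1$ sites, all zero or all nonzero. The second component gives the left-moving sequences in the same way.

It remains to remove the left-movers from $X_t$. For $i\le j$ let $\mathcal H_{ij}$ be the space of operators on $W_1,\dots,W_k,a_{i+1},\dots,a_j$ that are traceless on $W_1$ and $W_k$. Here $W_k$ has crossed the left-movers up to $a_j$, and the other $W$'s those up to $a_i$. Define two injective maps:

- $\Psi_+:\mathcal H_{ij}\to\mathcal H_{i,j+1}$ applies $\Phi_+$ to $W_k$, creating $a_{j+1}$.
- $\Psi_-:\mathcal H_{ij}\to\mathcal H_{i-1,j}$ applies $\Phi_-$ to $W_1$, creating $a_i$, and then undoes the crossings of $a_i$ with $W_2,\dots,W_{k-1}$.

They act on disjoint tensor factors. Hence $\Psi_+X=\Psi_-X'$, with $X\in\mathcal H_{i-1,j}$ and $X'\in\mathcal H_{i,j+1}$, implies $X=\Psi_-Y$ and $X'=\Psi_+Y$ for a unique $Y\in\mathcal H_{ij}$.

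After undoing its interior crossings, $X_t$ lies in $\mathcal H_{t,t+k-1}$, and the first part of the proof gives $\Psi_+X_t=\Psi_-X_{t+1}$. The resulting $Y_t$ satisfy the same relation with one left-mover fewer. After $k-1$ steps we reach $q_t\in\mathcal H_{tt}$ with $\Psi_+q_t=\Psi_-q_{t+1}$, which is (4.1). ∎

### 4.2 Irreducibility of products of Lax operators

A *line* is a finite-dimensional space $M$ with an operator $\mathbf L_M$ on $a\otimes M$ such that both $\mathbf L_M$ and its transpose $\mathbf L_M^{\mathsf T}$ in $a$ are invertible. A *morphism* $M\to N$ is a pair of linear maps $(f,f')$ with $\mathbf L_Nf=f'\mathbf L_M$. A *subline* is a pair of subspaces $M_1,M_1'$ with $\mathbf L_M(a\otimes M_1)=a\otimes M_1'$.

Invertibility gives $\dim\ker f\le\dim\ker f'$ and ${\rm rk}f\le{\rm rk}f'$, so both are equalities. Hence kernels, images and cokernels are lines. Schur's lemma holds for *simple* lines, those without proper nonzero sublines.

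The product $MN$ carries $\mathbf L_M\mathbf L_N$. The dual $M^*$ carries the transpose of $\mathbf L_M^{-1}$ in $M$. When $M^*$ is a line, the canonical maps $1\to MM^*$ and $M^*M\to1$ are morphisms, and they give
$${\rm Hom}(M^*X,Y)={\rm Hom}(X,MY).\tag{4.2}$$

Let $W$ be the line defined by $\mathbf L$, and put
$$A={\rm coker}(1\to WW^*),\qquad A'=\ker(W^*W\to1).$$
In the Pauli basis, the entries of $\mathbf L_A$ and $\mathbf L_{A'}$ are given by
$$\Phi_+(\sigma^\alpha)=\sum_\beta\sigma^\beta\otimes(\mathbf L_A)_{\beta\alpha},\qquad\Phi_-(\sigma^\alpha)=\sum_\beta\sigma^\beta\otimes(\mathbf L_{A'})_{\alpha\beta}.$$
Write $q=\sum\sigma^\alpha\otimes q_{\beta\alpha}\otimes\sigma^\beta$ and $n=k-2$. Then (4.1) reads $\mathbf L_{W^n}\mathbf L_A\,q=q'\,\mathbf L_{A'}\mathbf L_{W^n}$. Thus **the solutions of the exchange relation are the morphisms $A'W^n\to W^nA$.**

Define the slope
$$\delta(M)=\frac1{\dim M}\log\left|\frac{\det\mathbf L_M}{\det\mathbf L_M^{\mathsf T}}\right| .$$
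It is additive under products, and $\dim M\cdot\delta(M)$ is additive in exact sequences.

Let $M^\dagger$ be the line carrying the complex conjugate of $\mathbf L_M^{\mathsf T}$. This operation preserves sublines, reverses products and changes the sign of $\delta$. Unitarity gives $W^\dagger=W^*$, and hence $A^\dagger\cong A$ and $A'^\dagger\cong A'$.

Put $W^{(0)}=W$ and $W^{(t+1)}=(W^{(t)})^*$ for $t\in\mathbb Z$. The next lemma is proved in Appendix A.

**Lemma 2.** *There is a positive measure $\nu$ on $\mathbb R$, not concentrated on $\pi\mathbb Z$, with the following properties. Put*
$$f_t=\int(1-\cos t\vartheta)\,d\nu(\vartheta),\qquad e_t=f_{t+1}-2f_t+f_{t-1}.$$
*(a) All $W^{(t)}$ are lines, and $2\delta(W^{(t)})=e_t-e_{t-1}$.*

*(b) Let $M\subset W^*N$ be a subline with $\dim M=\dim N$. If pairing with some vector of $W$ gives an invertible map $M\to N$, then $\delta(M)-\delta(N)=e_1$.*

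**Lemma 3.** *Let $N$ be simple. A nonzero subline $M\subset W^*N$ has $\delta(M)\ge\delta(W^*N)$. A nonzero subline $M\subset NW$ has $\delta(M)\le\delta(NW)$. In both cases equality implies $\dim M\ge\frac32\dim N$.*

*Proof.* The second statement follows from the first by applying $\dagger$. Put $N_0=N$ and $N_1=M$. Using (4.2), construct sequences
$$N_{t+1}\longrightarrow W^{(t+1)}N_t\longrightarrow N_{t-1},\tag{$E_t$}$$
where $N_{t+1}$ is defined as the kernel for $t\ge1$, and $N_{t-1}$ as the cokernel for $t\le0$. The sequence $(E_0)$ is short exact. So is $(E_1)$, because $N$ is simple.

*The sequence can fail to be exact only by terminating.* Suppose $j\ge2$ is least such that $W^{(j+1)}N_j\to N_{j-1}$ is not onto. Let $C_{j-1}$ be its cokernel and $C_j=0$. Continue downwards by taking cokernels. This gives compatible surjections $N_t\to C_t$ with $\dim C_{t-1}\ge2\dim C_t-\dim C_{t+1}$, so $C_0\neq0$. Hence $N_0\cong C_0$. The inclusions $N_{t+1}\subset W^{(t+1)}N_t$ then show inductively that $N_t\to C_t$ is injective for $t\le j$. Thus $N_j=0$.

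The dual argument applies to the largest $j\le-1$ for which $N_{j+1}\to W^{(j+1)}N_j$ is not injective. Start from its kernel $C_{j+1}$ and $C_j=0$, and take kernels upwards. This gives $C_0=N_0$, hence $C_t=N_t$ for $j\le t\le0$, and again $N_j=0$.

*Terminating case.* The dimensions $d_t$ of $N_t$ are proportional to $j-t$, and we rescale them to equal $j-t$. Put $\omega_t=d_td_{t+1}\big(\delta(N_{t+1})-\delta(N_t)\big)$, which is read as zero when $d_td_{t+1}=0$. Exactness and Lemma 2(a) give
$$\omega_t-\omega_{t-1}=d_t^2\,(e_{t+1}-e_t).$$
With $\phi_t=f_t+f_{t+1}$, the solution vanishing at the terminal end is
$$\omega_t=d_td_{t+1}e_{t+1}+\phi_t+(j-t)(\phi_{t+1}-\phi_t)-\phi_j .$$
Set $t=0$ and use $e_0+e_1=f_2$. We obtain
$$\delta(M)-\delta(W^*N)=\frac{\frac12j(j+1)f_2+f_1-f_j-f_{j+1}}{j(j-1)} .$$
The numerator is the $\nu$-integral of
$$j(j+1)\sin^2\vartheta-4\cos\tfrac\vartheta2\,\sin\tfrac{j\vartheta}2\,\sin\tfrac{(j+1)\vartheta}2 .$$
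Let $m$ be the even and $m'$ the odd one of $j,j+1$. Then $|\sin\frac{m\vartheta}2|\le\frac{|m|}2|\sin\vartheta|$ and $|\sin\frac{m'\vartheta}2|\le|m'||\sin\frac\vartheta2|$, so the integrand is nonnegative. It is positive if $\sin\vartheta\ne0$ and $|m'|\ge3$. Equality therefore requires $j=-1$ or $j=-2$, where $\dim M/\dim N$ is $2$ or $3/2$.

*Non-terminating case.* All $(E_t)$ are exact. Decompose the linear map $M\to\mathbb C^2\otimes N$ into indecomposable matrix pencils. The construction respects direct sums. So for each summand the dimensions are linear in $t\in\mathbb Z$ and nonnegative, hence constant. By Kronecker's classification, a square indecomposable pencil has a determinant that is not identically zero. Lemma 2(b) now gives
$$\delta(M)-\delta(W^*N)=e_1-\tfrac12(e_1-e_0)=\tfrac12f_2>0.\qquad∎$$

**Theorem 2.** *The lines $W^n$ and $A'W^n$ are simple for all $n\ge0$. Consequently a nonzero morphism $A'W^n\to W^nA$ is invertible, and unique up to a scalar.*

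*Proof.* We use induction on $n$. Suppose $W^{n-1}$ is simple and $M$ is a proper nonzero subline of $W^n$. By unitarity $M^\perp$ is a subline too. Both have slope at most $\delta(W^n)$ by Lemma 3, and $\delta(W^n)$ is the weighted mean of the two slopes. So equality holds for both, and their dimensions add up to at least $3\cdot2^{n-1}$. This is impossible.

Next, $\delta(A')=0$. Let $M$ be a nonzero subline of $A'W^n$. Viewing it inside $W^*W^{n+1}$ gives $\delta(M)\ge n\,\delta(W)$. Viewing it inside $(A'W^{n-1})W$, or inside $W^*W$ if $n=0$, gives $\delta(M)\le n\,\delta(W)$. Equality in the first bound implies $\dim M\ge3\cdot2^n=\dim A'W^n$. ∎

### 4.3 The vacuum curve

**Theorem 3.** *If $A'W^n\cong W^nA$ for some $n\ge0$, then $\hat u$ commutes with $\mathsf s$.*

There is nothing to prove if $s_1=s_2=s_3$. For the other cases we let lines act on matrix pencils and follow the Jordan blocks.

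Let $\Lambda$ be $\mathbb C$ or $\mathbb C[[\epsilon]]$. A *pencil* is a map $\tau:T\to a\otimes T'$, with $T,T'$ free $\Lambda$-modules of equal finite rank, such that $\det(Y\wedge\tau)$ is not identically zero in $Y\in a$ modulo $\epsilon$. In a suitable chart of $\mathbb P^1=\mathbb P(a)$ it has the form $(1,\mathsf p)$ for a matrix $\mathsf p$. Pencils are thus the sheaves on $\mathbb P^1_\Lambda$ that are finite and flat over $\Lambda$.

Pencils decompose uniquely into indecomposables, which we call *states*. Each state sits at one point of $\mathbb P^1$. We write $[p,j]$ for the $\epsilon$-independent Jordan block of size $j$ at $p$.

A line $M$ acts by $\tau\mapsto\mathbf L_M(\tau\otimes1)$, and products act by composition. Identify ${\rm Sym}^2\mathbb C^2$ with $\mathbb C^3$, so that $X\in\mathbb C^2$ gives a null vector $X^2$. By (A.3), the determinant of the $2\times2$ matrix $Y\wedge\mathbf RX$ vanishes on the *vacuum curve*
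$$C=\{(X,Y):\ X^2\cdot\mathsf s\,Y^2=0\}\subset\mathbb P^1\times\mathbb P^1 .$$
The matrix itself never vanishes (Appendix A.2), so its cokernel is a line bundle on $C$. A line bundle is trivial near any finite set. Hence $\mathbf R$ acts on isomorphism classes of pencils as $\mathcal C_0=\pi_{2*}\pi_1^*$, where $\pi_{1},\pi_2$ are the projections of $C$. Since $C$ is symmetric, also $\mathcal C_0=\pi_{1*}\pi_2^*$.

The dual of $\mathbf R$ has the same curve. So $W$ and $W^*$ act by $\mathcal C=\mathcal C_0u$ and $\mathcal C^*=u^{-1}\mathcal C_0$. We regard these as matrices of multiplicities indexed by states, and put
$$\mathcal P=\mathcal C\mathcal C^*=\mathcal C_0^2,\qquad\mathcal P'=\mathcal C^*\mathcal C=u^{-1}\mathcal Pu .$$
Each of them multiplies the rank by a constant. Weighting states by their rank therefore turns each into a Markov chain. We call a state *recurrent* if it is recurrent for $\mathcal P$, that is, if $\sum_j4^{-j}\mathcal P^j(\mathcal T,\mathcal T)=\infty$.

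**Lemma 4.** *Suppose that $A'W^n\cong W^nA$, and that every state is a summand of $\mathcal C_0\mathcal T'$ for some $\mathcal T'$. If $\mathcal T$ is recurrent, so is every summand of $\mathcal P'\mathcal T$.*

*Proof.* By (4.2), any morphism $\mathcal T\to W(\mathcal T')$ factors through the unit $\mathcal T\to WW^*(\mathcal T)$. The hypothesis supplies a split injection of this form, so the unit splits (Higman's criterion [22]). The counit $W^*W(\mathcal T)\to\mathcal T$ splits for the dual reason. Hence $A$ acts as $\mathcal P-1$, $A'$ acts as $\mathcal P'-1$, and $\mathcal P'\ge1$ entrywise.

The isomorphism now says that $Z=\mathcal C^{n+1}$ commutes with $\mathcal C^*$. Applying $\dagger$ shows that $Z^*=(\mathcal C^*)^{n+1}$ commutes with $\mathcal C$. So both commute with $\mathcal P$.

Pass to the Markov normalisation, and let $G$ be the Green function of $\mathcal P$. Then
$$G(\mathcal T,\mathcal T)\,Z(\mathcal T,\mathcal T_1)\le(GZ)(\mathcal T,\mathcal T_1)=(ZG)(\mathcal T,\mathcal T_1)\le G(\mathcal T_1,\mathcal T_1).$$
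Thus $Z$ sends recurrent states to recurrent states, and so does $Z^*$. Finally, for the multiplicity matrices, $\mathcal P'\ge1$ implies $Z^*Z\ge\mathcal P'$. ∎

In the rest of this subsection, a prime on a geometric object denotes its image under $u^{-1}$.

*Proof of Theorem 3 when exactly two couplings agree.* Let $s_\alpha=s_\beta\ne s_\gamma$ and $\Lambda=\mathbb C$. Choose a stereographic coordinate with the axis $\gamma$ at the poles $0,\infty$. Then $C$ is
$$(p_2-\mathsf qp_1)(p_2-\mathsf q^{-1}p_1)=0,\qquad \mathsf q+\mathsf q^{-1}=2s_\gamma/s_\alpha,$$
and $\mathsf q^4\neq1$. Away from the poles $\mathcal C_0[p,j]=[\mathsf qp,j]+[\mathsf q^{-1}p,j]$, so all these states are recurrent.

At a pole $o$, the pullback of $[o,j]$ has length $2j$ and is generated over $\mathbb C[p_2]$ by $1$ and $p_1$. It is killed by $p_2^{j+1}$, and in it
$$p_2^{\,j}=\frac{\mathsf q^j-\mathsf q^{-j}}{\mathsf q-\mathsf q^{-1}}\;p_1^{j-1}p_2 .$$
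Hence $\mathcal C_0[o,j]=[o,j+1]+[o,j-1]$ if $\mathsf q^{2j}\ne1$, and $\mathcal C_0[o,j]=2[o,j]$ otherwise. As $\mathsf q^4\ne1$, the hypothesis of Lemma 4 holds. The multiplicity of $[o,1]$ in $\mathcal P^j[o,1]$ is at most the $j$th Catalan number, so $[o,1]$ is transient.

If $u$ does not preserve the pair of poles, some pole $o$ is not a primed pole. Then $[o,1]$ occurs in $\mathcal P'[p,1]$ for two distinct points $p\neq o$. One of them is not a pole, which contradicts Lemma 4. So $\hat u$ preserves the axis and commutes with $\mathsf s$. ∎

*Proof of Theorem 3 for distinct couplings.* Take $\Lambda=\mathbb C[[\epsilon]]$.

**Geometry.** In the notation of Appendix A.1, $C$ is the torus $\mathbb C/(4K\mathbb Z+4{\rm i}K'\mathbb Z)$, with $\pi_1(z)=\xi(z)$ and $\pi_2(z)=\xi(z+\eta)$. The deck involutions are
$$\iota_1(z)=2K+2{\rm i}K'-z,\qquad\iota_2(z)=\iota_1(z)-2\eta .$$
They generate a dihedral group $D$. The order $\ell$ of $2\eta$ satisfies $3\le\ell\le\infty$, because $0<\eta<K$.

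Every fibre of $\pi_2$ therefore contains a point $z$ where $\pi_1$ is unramified. A state $\mathcal T$ at $\pi_2(z)$ is a summand of $\pi_{2*}\mathcal G$, where $\mathcal G$ is the part of $\pi_2^*\mathcal T$ at $z$. In turn $\mathcal G$ is a summand of $\pi_1^*\pi_{1*}\mathcal G$. So Lemma 4 applies.

A *class* is the image under $\pi_1$ of a $D$-orbit. Let $B$ be the set of four branch points of $\pi_1$. Let $\Xi$ be the image of the points with nontrivial stabiliser in $D$, with $B$ removed. At $p\in\Xi$ the stabiliser induces a germ of an involution $\rho_p$. The formula $\xi=({\rm cn},{\rm sn},{\rm i})$ gives the following facts.

- The curves $\xi(\mathbb R+{\rm i}c)$, $|c|\le K'$, partition the sphere. Each class lies on one of them, and is dense in it if $\ell=\infty$.
- For $|c|<K'$ they are Jordan curves, and $c=0$ is the equator.
- For $c=\pm K'$ we have $\xi\propto({\rm dn}\,x,\pm{\rm i},\mp\mathsf k\,{\rm sn}\,x)$ with $x$ real. These two curves form a pair $I$ of arcs on the great circle orthogonal to axis 2. They are centred on axis 3, end at $B$, and contain $\Xi$.
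- The antipodal map is $z\mapsto\bar z+2K$. It permutes the classes, preserves $\Xi$, and reverses $c$.
- If $\ell<\infty$, each of the $\ell$ reflections in $D$ has four fixed points, so $|\Xi|=2\ell-2$. A class disjoint from $\Xi\cup B$ has $\ell$ points.

**Recurrent states.** For a local involution $\rho$, let $\mathsf B_\rho$ denote restriction to the ring of $\rho$-invariant functions, followed by induction back. Induction preserves indecomposability, because the endomorphism ring stays local. So summands of induced sheaves are induced.

Call a sheaf on $C$ *even* if, at each point with nontrivial stabiliser, it is induced from the invariants of that stabiliser. Call a state $\mathcal T$ even if $\pi_1^*\mathcal T$ is. The operator $\pi_i^*\pi_{i*}$ equals $1+\iota_i$ away from the fixed points of $\iota_i$, and equals $\mathsf B_{\iota_i}$ at them. On even sheaves it equals $1+\iota_i$ everywhere.

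Hence even states form a closed set for $\mathcal P=\pi_{1*}\pi_2^*\pi_{2*}\pi_1^*$, and for even $\mathcal T$,
$$\pi_1^*\mathcal P^j\mathcal T=(2+\iota_1\iota_2+\iota_2\iota_1)^j\,\pi_1^*\mathcal T .$$
Since $\pi_{1*}\pi_1^*=2$, the state $\mathcal T$ occurs at least $\binom{2j}j$ times in $\mathcal P^j\mathcal T$. So even states are recurrent.

Now let $\mathcal T$ sit at $p\in\Xi$. Move along the $D$-orbit to the nearest fixed point of $\iota_1$ or $\iota_2$, and back. This shows that
$$\mathsf B_{\rho_p}\mathcal T\ \text{ is a summand of }\ \mathcal P^j\mathcal T\ \text{ for some }j.\tag{4.3}$$
Every state that is not even thus leads into the closed set of even states, and is transient.

In summary, a state is transient exactly when it sits at some $p\in\Xi$ and is not induced from the $\rho_p$-invariants. In particular, $[p,1]$ is transient exactly for $p\in\Xi$, and $[p,2]$ is always recurrent.

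**The set $\Xi$ is a union of primed classes with $B'$ removed.** Let $p\in\Xi$. If $p\in B'$, then $[p,1]$ occurs in $\mathcal P'[p_1,2]$, where $p_1$ is the neighbour of $p$ in its primed class. This contradicts Lemma 4, so $p\notin B'$.

If $p_1\notin B'$ is a neighbour of $p$ in its primed class, then $[p,1]$ occurs in $\mathcal P'[p_1,1]$, so $p_1\in\Xi$. A class is a cycle or a path, with points of $B'$ only at its ends. The claim follows.

**The case $\ell=\infty$.** The closure of the primed class of $p\in\Xi$ lies in $I$. It cannot be a Jordan curve, so $p\in I'$. By density $I\subset I'$, and hence $I=I'$.

**The case $\ell<\infty$.** Since $|\Xi|<2\ell$, the set $\Xi$ contains at most one primed class disjoint from $\Xi'\cup B'$. Such a class would be invariant under the antipodal map, so it would lie on the primed equator. It has at least three points, so the primed equator would be the great circle containing $I$. But the remaining $\ell-2>0$ points of $\Xi$ would lie in $\Xi'$, which misses the primed equator. This is a contradiction. Hence $\Xi\subset\Xi'$, and so $\Xi=\Xi'$.

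Let $p$ be the image under $\pi_1$ of a fixed point of $\iota_2$. Write $\rho$ and $\rho'$ for the unprimed and primed involutions at $p$. Let $\mathcal T$ be the rank-one state on which a local coordinate at $p$ acts as $\epsilon$. Then $\mathsf B_\rho\mathcal T$ is recurrent.

By Lemma 4 and the primed version of (4.3), all summands of $\mathsf B_{\rho'}\mathsf B_\rho\mathcal T$ are recurrent. They are therefore induced from the $\rho$-invariants. So the support $\{\epsilon,\rho(\epsilon),\rho'(\epsilon),\rho'\rho(\epsilon)\}$ is $\rho$-invariant. Comparing derivatives at $0$ gives $\rho\rho'=1$ or $\rho\rho'=\rho'\rho$. In both cases $\rho\rho'$ has finite order and is tangent to the identity, so $\rho=\rho'$.

The graph of $\rho$ is a branch of the irreducible curve $\{(\xi(z),\xi(z+2\eta))\}$. Since $4\eta\ne0$ on the torus, this curve is a double cover of $\mathbb P^1$ branched at $B$. The graph of $\rho'$ is a branch of the primed version of $\{(\xi(z),\xi(z+2j\eta))\}$ for some $j$. That curve has degree one, or is a double cover branched at $B'$. The two curves coincide, so $B=B'$.

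Thus $u$ permutes the four arcs into which $B$ cuts its great circle. Together with $\Xi=\Xi'$ this gives $I=I'$.

In both cases $\hat u$ preserves $I$, hence the axes 2 and 3. It is therefore diagonal. ∎

### 4.4 Proof of Theorem 1

Let $Q$ be persistent of width $k\ge2$. Reflecting the chain exchanges $u$ and $w$ and does not change the statement. So by Lemma 1 we may assume that there is a nonzero sequence $q_t$ solving (4.1). By Theorems 2 and 3, $\hat u$ commutes with $\mathsf s$. Hence $\mathbf R$ commutes with $u\otimes u$.

We first solve (4.1) for $w=1$. When also $u=1$, Eq. (2.3) gives $\mathbf L_A=\mathsf s\,\Omega$ and $\mathbf L_{A'}=\Omega\,\mathsf s$, where
$$\Omega_{\beta\alpha}=\delta_{\alpha\beta}\frac{s_1s_2s_3}{s_\alpha^2}+\sum_\gamma\varepsilon_{\alpha\beta\gamma}c_\gamma\sigma^\gamma .$$
So $(h,h)$ is a solution for $k=2$. For general $u$ commuting with $\mathsf s$, it follows that $(h^u,h^u)$ is a solution, where $h^u=(1\otimes u^{-1})h(1\otimes u)$.

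If $(q,q)$ is a solution on $k$ sites, then $[q,h^u_{k,k+1}]$ gives one on $k+1$ sites. Indeed, modulo terms trivial on $W_1$ or $W_{k+1}$, and with ${\rm Ad}$ denoting conjugation,
$$\begin{aligned}{\rm Ad}(\mathbf L_2\cdots\mathbf L_{k+1})[q,h^u]&\equiv{\rm Ad}(\mathbf L_2\cdots\mathbf L_{k})[q,\mathbf L_k^{-1}h^u\mathbf L_k]\\&=[{\rm Ad}(\mathbf L_2\cdots\mathbf L_k)q,\,h^u]\equiv[\mathbf L_1^{-1}q\mathbf L_1,h^u].\end{aligned}$$
The other discarded terms are trivial on $W_k$, and commute with the second entry of their commutator.

We obtain a nonzero solution $(q^0,q^0)$ for every $k$. With $\mathsf m=\mathsf s\hat u$, the Pauli coefficients of $q^0$ are, up to a constant, the multilinear form
$$q^0(v_1,\dots,v_k)=v_1\cdot\mathsf m\big(v_2\times\mathsf m(v_3\times\cdots\times\mathsf m\,v_k)\big).$$

For general $w$, the pair $(\hat w^{\otimes k}q_t,\,q_{t+1})$ solves the relation with $w=1$. By Theorem 2 it is proportional to $(q^0,q^0)$, for every $t$. Hence $q^0$ is an eigenvector of $\hat w^{\otimes k}$.

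For $k=2$ this says $\hat w\mathsf m\propto\mathsf m\hat w$. For $k\ge3$, the form $q^0(v_1,v_2,\,\cdot\,)$ vanishes exactly when $v_2$ is parallel to $\mathsf m^Tv_1$, so $\hat w\mathsf m^T\propto\mathsf m^T\hat w$. In both cases the constant is real and its cube is $1$.

So $\hat w$ commutes with $\mathsf m$ and with $\mathsf m\mathsf m^T=\mathsf s^2$. The $s_\alpha$ have the same sign, so $\hat w$ commutes with $\mathsf s$, and then with $\hat u$. This proves the first claim of (ii).

Suppose now that $Q$ has width at most one. By (2.3), a gate maps $x\,\sigma^1\otimes1+y\,1\otimes\sigma^1$ (in the rotated basis) to a sum of one-site operators only if $x=y=0$ or $s_2^2=s_3^2$. The other axes are analogous, and their two-site terms are independent. This completes (ii).

For (i), the first claim was shown in Sec. 2.2. Let $Q$ commute with $\mathbf U_{\rm F}$ and have width $k\ge2$. By Theorem 2, each right-moving ray carries at most a one-dimensional space of sequences. Conservation identifies each ray with its translate by two sites, so a single number determines all right-moving rays. The same holds for the left-moving ones.

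The charges $Q_{k-1}^\pm$ have width $k$, and each has nonzero rays in one direction only. Subtracting suitable multiples of them lowers the width of $Q$. Induction on $k$ finishes the proof. ∎

## 5 Examples

**The Trotterised XYZ chain in a field.** Take distinct $J_\alpha$ and $u=w=\exp({\rm i}\,\vec b\cdot\vec\sigma)$. There is no nontrivial local charge unless $\hat u$ is the identity or a rotation by $\pi$ about a coordinate axis. This is the discrete-time counterpart of Shiraishi's theorem [12]. It holds for every step size allowed by (2.2), however small the field.

**Magnetisation-conserving gates.** Two couplings agree and $u,w$ are rotations about the remaining axis, so case (i) applies. For odd $r\le L/2-2$ there are exactly $r-1$ independent charges of range at most $r$ beyond the one-site ones. This proves, under (2.2), the count observed numerically in [6].

**The largest integrable family.** Up to changes of basis, the magnetisation-conserving gates have four parameters. The other solutions of the commutation condition are XYZ gates twisted by Pauli matrices, and XXZ gates twisted by a spin flip. They have at most three parameters. The conjecture of [6] therefore holds among the gates (2.2).

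**Isotropic gates.** For $J_1=J_2=J_3$ the circuit is integrable exactly when $\hat u$ and $\hat w$ commute. Besides rotations about a common axis, this allows two rotations by $\pi$ about orthogonal axes.

## 6 Conclusion

We have shown that the Floquet Baxterisation of the twisted eight-vertex model accounts for every homogeneous brick-wall qubit circuit satisfying (2.2) that has a local charge beyond one-site sums. In this class no circuit has a finite nonzero number of such charges in the thermodynamic limit, and there are no sporadic integrable gates.

The classification does not cover $J_3=0$, which contains the matchgates and the kicked Ising circuits. There the line $A$ is reducible and Theorem 2 fails. For dual-unitary gates, charges reduce to solitons [16], which we have not classified. We also make no statement about quasilocal charges.

Sec. 4.1 uses little that is specific to qubits, whereas Secs. 4.2 and 4.3 rely on the classification of matrix pencils. Extending the converse to qudits, and to the circuits of depth $n\ge3$ of [5], will need a replacement for that classification.

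## A Proof of Lemma 2

### A.1 Elliptic parametrisation

Unless all couplings agree, choose the modulus $\mathsf k$, with quarter periods $K,K'$, and $0<\eta<K$ such that
$$\mathsf k^2=\frac{s_1^2-s_2^2}{s_1^2-s_3^2},\qquad \mathsf s=s_1\,{\rm diag}(1,{\rm dn}\,\eta,{\rm cn}\,\eta).$$
The addition theorem says that the null vectors $\xi(z)=({\rm cn}\,z,{\rm sn}\,z,{\rm i})$ satisfy $\xi(z)\cdot\mathsf s\,\xi(z\pm\eta)=0$.

Let ${\rm H},\Theta$ be Jacobi's theta functions, and $\varkappa=s_1^2\,\Theta(0)^2/\Theta(\eta)^2$. We use the standard identities [23]
$$X(v):=s_1^2\Big(1-\frac{{\rm sn}^2\eta}{{\rm sn}^2v}\Big)=\varkappa\,\frac{{\rm H}(v+\eta){\rm H}(v-\eta)}{{\rm H}(v)^2},\tag{A.1}$$
$$s_1^2\,{\rm cn}^2z+s_2^2\,{\rm sn}^2z=\varkappa\,\frac{\Theta(z+\eta)\Theta(z-\eta)}{\Theta(z)^2}.\tag{A.2}$$
For $\mathsf k=0$ read $({\rm H},\Theta)=(\sin,1)$, and for $\mathsf k=1$ read $(\sinh,\cosh)$. If all couplings agree, (A.1) is read with $\eta=1$, ${\rm H}(v)={\rm sn}\,v=v$, $\Theta=1$ and $K'=\infty$.

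The function $X(v)$ uniformises the smooth part of the cubic $Y^2=\prod_\alpha(s_\alpha^2-X)$, with addition of $v$ as the group law. By (2.2) there is a finite $y\in(0,K']$ with $X({\rm i}y)=1$. Define
$$f_t=\log\left|\frac{{\rm H}({\rm i}y+t\eta)}{{\rm H}({\rm i}y)}\right| .$$

For $\mathsf k<1$, the product formula writes $|{\rm H}({\rm i}y+x)|$ as a constant times factors $|1-re^{{\rm i}\pi x/K}|$ with $0<r<1$. We have $\log|1-re^{{\rm i}\vartheta}|=-\sum_m r^m\cos(m\vartheta)/m$, and $0<\pi\eta/K<\pi$. In the other two cases $f_t$ is a sum of terms
$$\tfrac12\log\Big(1+\frac{t^2\eta^2}{b^2}\Big)=\int_0^\infty(1-\cos t\eta\vartheta)\,e^{-|b|\vartheta}\,\frac{d\vartheta}{\vartheta}.$$
So in every case $f_t$ has the integral representation stated in Lemma 2.

### A.2 The iterated duals

The rotations $u,w$ do not affect the determinants below. So consider operators $\mathbf L=\sum_{\mu=0}^3b_\mu\sigma^\mu\otimes\sigma^\mu$, with eigenvalues $\lambda_0=b_0-b_1-b_2-b_3$ and $\lambda_\alpha=b_0-b_\alpha+b_\beta+b_\gamma$. Here $\{\alpha,\beta,\gamma\}=\{1,2,3\}$. Call $\mathbf L$ *normalised* if
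$$b_0^2+b_\alpha^2-b_\beta^2-b_\gamma^2=\tfrac12(\lambda_0\lambda_\alpha+\lambda_\beta\lambda_\gamma)=s_\alpha\quad\text{for all }\alpha .$$
The matrix $\mathbf R$ is normalised and has determinant $1$. Partial transposition flips the sign of $b_2$ and preserves normalisation. If $x=\det\mathbf L$, then $\sqrt x\,\mathbf L^{-1}$ is normalised and again has determinant $x$.

Contract one qubit of a normalised $\mathbf L$ with a vector $U$ and a covector $\phi$. The determinant on the other qubit is $b_0^2\phi(U)^2-\sum_\alpha b_\alpha^2\phi(\sigma^\alpha U)^2$. Since ${\rm i}\sigma^\alpha$ acts on ${\rm Sym}^2\mathbb C^2$ as a rotation by $\pi$, this gives
$$\det(\phi\mathbf LU)=\phi(U_+)\phi(U_-),\qquad U_+U_-=\mathsf s\,U^2 .\tag{A.3}$$

Put $\tilde x=\det\mathbf L^{\mathsf T}$ and $\Sigma=\sum b_\mu^2$. Direct multiplication gives
$$x=s_\alpha^2-4(b_0b_\alpha+b_\beta b_\gamma)^2,\qquad\tilde x=s_\alpha^2-4(b_0b_\alpha-b_\beta b_\gamma)^2.\tag{A.4}$$

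This also justifies a claim of Sec. 4.3. The vector $(\phi(\sigma^\mu U))_\mu$ is nonzero and null, so it has at least two nonzero components. If $\phi\mathbf RU=0$, two of the $b_\mu$ therefore vanish. Then (A.4) gives $s_\alpha^2=1$ for two values of $\alpha$, contrary to (2.2). The same applies to the dual of $\mathbf R$.

From (A.4) we get $(s_\alpha^2-x)(s_\alpha^2-\tilde x)=(\Sigma s_\alpha-s_\beta s_\gamma)^2$, and hence
$$\prod_\alpha(X-s_\alpha^2)+(s_1s_2s_3-\Sigma X)^2=X(X-x)(X-\tilde x).$$
Indeed, both sides are monic cubics that agree at the three points $s_\alpha^2$; coincident points follow by continuity.

Attach to $\mathbf L$ the point $(x,Y)$ of the cubic, where
$$Y=s_1s_2s_3-\Sigma x=\tfrac18\Big(x^2\sum_\mu\lambda_\mu^{-2}-x\sum_\mu\lambda_\mu^2\Big).$$
The points of $\mathbf L$ and $\mathbf L^{\mathsf T}$ are collinear with $(0,s_1s_2s_3)$, which is $v=\pm\eta$. Normalised inversion changes the sign of $Y$. So taking the dual translates the point by a fixed $\pm\eta$.

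The normalised determinant of $W^{(t)}$ is therefore $x_t=X({\rm i}y\pm t\eta)$, and that of its partial transpose is $x_{t-1}$. These are finite and nonzero, since $0<y\le K'$. By (A.1), $\log|x_t|=\log\varkappa+e_t$. This proves part (a).

### A.3 The square case

Let $d=\dim M=\dim N$, and let $(i,i')$ be the inclusion, so that $\mathbf L_{W^*}\mathbf L_N\,i=i'\,\mathbf L_M$. Take $\mathbf L_{W^*}$ normalised. Let $F(U)$ and $F'(U)$ be the determinants of $i$ and $i'$ paired with $U\in W$. They are forms of degree $d$, and $F\neq0$.

Write the relation in the two forms
$$\mathbf L_N\,i=\mathbf L_{W^*}^{-1}\,i'\,\mathbf L_M,\qquad\mathbf L_N^{\mathsf T}\mathbf L_{W^*}^{\mathsf T}\,i=i'\,\mathbf L_M^{\mathsf T}.$$
Pair with $U$, triangularise the resulting $2\times2$ pencil on $a$, and take determinants. By (A.3),
$$F'(U_+)F'(U_-)=\gamma_0\,F(U)^2,\qquad F(U_+)F(U_-)=\gamma_1\,F'(U)^2,$$
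where $\gamma_0=x_1^d\det\mathbf L_N/\det\mathbf L_M$ and $\gamma_1=\det\mathbf L_M^{\mathsf T}/\det\mathbf L_N^{\mathsf T}$. In particular $F'\neq0$, and
$$\log|\gamma_0\gamma_1|=d\,\big(\log\varkappa+e_1-\delta(M)+\delta(N)\big).$$
It remains to show that $|\gamma_0\gamma_1|=\varkappa^d$. If all couplings agree, then $U_+U_-=s_1U^2$ and this is immediate.

Otherwise choose $U(z)$ with $U(z)^2=\xi(z)$. Then $\mathsf s\,\xi(z)=\beta(z)\,U(z+\eta)U(z-\eta)$ for a scalar $\beta(z)$. For a product $UU'\in\mathbb C^3$, the sum of the squares of the first two components is $-4U_1U_2U_1'U_2'$. This sum equals $1$ for $\xi(z)$, so it has modulus $1$ for $U(z+\eta)U(z-\eta)$. Hence $|\beta(z)|^2$ is the modulus of (A.2).

Let $z_j=z+j\eta$, and put
$$\psi_j=\log|F(U(z_j))|+\tfrac d2\log|\Theta(z_j)|$$
for even $j$, with $F'$ in place of $F$ for odd $j$. The two relations become
$$\psi_{j+1}-2\psi_j+\psi_{j-1}=\log|\gamma_{j\bmod2}|-\tfrac d2\log\varkappa .$$

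For generic ${\rm Im}\,z$ we have $\psi_j=O(|j|)$. For $\mathsf k<1$ it is bounded, by real periodicity. For $\mathsf k=1$, the squares $F(U(z))^2$ and $F'(U(z))^2$ are nonzero rational functions of $e^z$, and $\Theta=\cosh$.

A sequence of at most linear growth with periodic second difference has second difference of mean zero. So $|\gamma_0\gamma_1|=\varkappa^d$, which proves part (b). ∎
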